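# Real complete intersections in 3-space need not be limits of real points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a polynomial map $\mathbb R^3\to\mathbb R^3$ with an isolated zero of multiplicity $\mu$ that no small perturbation splits into $\mu$ real zeros. No such map exists in two variables. We also use the octonions to give an example with six quadrics, and a smoothable real algebra of length 12 whose smoothings have no real points.

## 1 Introduction

Let $Z\subset\mathbb A^n_{\mathbb R}$ be a finite scheme of length $\mu$ with real support. It is *smoothable* if $Z_{\mathbb C}$ is a limit of sets of $\mu$ distinct complex points. It is a *limit of real points* if these sets can be chosen in $\mathbb R^n$. Limits are taken in the classical topology of the Hilbert scheme. This paper concerns the following question.

> *Is every smoothable scheme with real support a limit of real points?*

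The central case is that of complete intersections, which are always smoothable. There the question asks whether an isolated zero of multiplicity $\mu$ of a map $\mathbb R^n\to\mathbb R^n$ can always be perturbed into $\mu$ real zeros.

The answer is yes for monomial ideals, by Hartshorne's distractions [Ha]. It is yes for all schemes in the plane, by work of Briançon and Galligo [BG]. Damon and Galligo [DG] compared the *real multiplicity* of a stable map germ, which is the largest number of points in a nearby real fiber, with the length of its local algebra. They proved equality in corank at most two and for germs of discrete algebra type. In interpolation theory, the question is the real form of de Boor's problem of recognizing limits of Lagrange projectors [dB].

The known counterexamples in both settings, see [DG, Sh], come from nonsmoothable algebras, discovered by Iarrobino [Ia]. They say nothing about complete intersections, and to our knowledge that case has remained open. We settle it in the smallest possible dimension.

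**Theorem 1.1.** *There are real ternary forms $q_1,q_2,q_3$ of degrees $4,17,18$, whose only common complex zero is the origin, with the following property. The zero of $q=(q_1,q_2,q_3)$ has multiplicity $1224$, but every smooth map from the closed unit ball to $\mathbb R^3$ that is sufficiently $C^\infty$-close to $q$ has at most $1222$ zeros.*

**Corollary 1.2.**

1. *Every smoothable subscheme of $\mathbb A^n_{\mathbb R}$ with real support is a limit of real points if and only if $n\le 2$.*
2. *For some $N$ there is a stable germ $(\mathbb R^N,0)\to(\mathbb R^N,0)$ of corank three whose real multiplicity is less than the length of its local algebra.*

Section 2 contains background, Section 3 two general lemmas, and Section 4 the proofs of these statements. In Section 5 we obtain much shorter examples in more variables.

**Theorem 1.3.**

1. *There is a smoothable Gorenstein scheme $Z\subset\mathbb A^5_{\mathbb R}$ of length $12$, supported at the origin, such that every real scheme sufficiently close to $Z$ either has no real point or is supported at a single point.*
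2. *There is a complete intersection of six real quadratic forms in six variables that is not a limit of real points.*

The proof of Theorem 1.1 has three steps. First, rescaling reduces arbitrary perturbations to perturbations by terms of lower degree, as in Pinkham's theory of deformations of negative weight [Pi]. The first two equations then define a space curve whose points at infinity are fixed.

Second, we take $q_1$ positive definite, so that real zeros cannot approach infinity. We give $q_3$ values of very different sizes at the different conjugate pairs of points at infinity. If all zeros are real, the curve must then nearly break into lines and conics.

Third, we choose $q_2$ so that the only quartic surface that can carry these lines and conics is the cone $q_1=0$. This forces the perturbation to be trivial.

## 2 Prerequisites

**Leading forms.** Let $P=\mathbb R[x_1,\dots,x_n]$. The *leading form* $\operatorname{lead}(f)$ of a polynomial is its homogeneous part of highest degree. For an ideal $K$, let $\operatorname{lead}(K)$ be the ideal spanned by the leading forms of its elements.

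If the forms $\operatorname{lead}(f_i)$ are a regular sequence, they generate $\operatorname{lead}((f_1,\dots,f_r))$. In particular, suppose that forms $q_1,\dots,q_n$ of degrees $d_1,\dots,d_n$ have no common zero in $\mathbb C^n\setminus\{0\}$. Then every system with these leading forms has $d_1\cdots d_n$ complex zeros, counted with multiplicity.

**Limits of zeros.** We need the following standard fact.

**Lemma 2.1.** *Let $G^\nu$ be smooth maps converging, with all derivatives and uniformly on compact subsets of $\mathbb R^n$, to a polynomial map $g$. Suppose that each $G^\nu$ has $m$ distinct zeros in a fixed bounded set. Then the scheme $V(g)$ contains a subscheme of length $m$ with real support.*

*Proof.* Pass to a subsequence along which the sets $Z_\nu$ of $m$ zeros converge to a scheme $Z$. Put
$$\omega_i^\nu=\prod_{a\in Z_\nu}(x_i-a_i)\in I(Z_\nu).$$
Let $\tilde G^\nu$ be the tensor product Hermite interpolant of $G^\nu$ at the roots of $\omega_1^\nu,\dots,\omega_n^\nu$. Its components have bounded degree and lie in $I(Z_\nu)$. Divided differences depend continuously on the nodes and on the smooth function. Hence $\tilde G^\nu$ converges to the remainder of $g$ modulo the polynomials $\lim\omega_i^\nu\in I(Z)$. So the components of $g$ lie in $I(Z)$. ∎

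**The plane.** For completeness, we include a proof of the known positive result.

**Proposition 2.2** ([BG, DG]). *Every finite subscheme of $\mathbb A^2_{\mathbb R}$ with real support is a limit of real points.*

*Proof.* The property passes to limits and to disjoint unions. By induction on the length, it suffices to deform a local algebra $A=\mathbb R[x,y]/I$ of length at least two, supported at the origin, to one with real support of more than one point. This is immediate if $x$ generates $A$.

Otherwise put $E=\operatorname{End}_{\mathbb R[x]}(A)$. Then $E/\operatorname{rad}E$ is a product of real matrix algebras whose sizes add up to at least two. Choose bases in which the image of $y$ is strictly upper triangular. Lift a diagonal idempotent different from $0$ and $1$ to an element $e\in E$.

The operators $x$ and $y+te$ commute, and $1\in A$ is a cyclic vector for them when $t$ is small. They define a deformation of $I$ with support $\{(0,0),(0,t)\}$. ∎

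## 3 Two general lemmas

Throughout this section $q_1,\dots,q_{n-1}$ is a regular sequence of real forms of degrees $2\le d_1\le\dots\le d_{n-1}$, and **$q_1$ is positive definite**. We also fix a degree $d_n\ge d_{n-1}$.

### 3.1 Reduction to terms of lower degree

We first normalize the terms of lower degree, to account for translations and changes of generators.

The partial derivatives of $q_1$ are linearly independent, since $q_1$ vanishes on no real line. Let $W_1$ be a graded complement to their span in $P_{<d_1}$. For $i\ge2$, let $W_i$ be a graded complement to $(q_1,\dots,q_{i-1})_{<d_i}$ in $P_{<d_i}$. Put $W=W_1\times\dots\times W_n$.

Give $W$ a Euclidean norm in which the graded pieces are orthogonal. Nonzero scalars act on $W$ by
$$(r\cdot u)_i(x)=r^{d_i}u_i(x/r).$$
Each nonzero $u$ can be scaled to norm one by some $r>0$. If $q_n$ is a form of degree $d_n$ and $q=(q_1,\dots,q_n)$, the zeros of $q+r\cdot u$ are $r$ times those of $q+u$.

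**Lemma 3.1.** *Let $q_n$ be a real form of degree $d_n$ such that $q$ is a regular sequence, and put $\mu=d_1\cdots d_n$, where $n\ge2$. Suppose that $q+u$ has a nonreal zero for every nonzero $u\in W$. Then every smooth map on the closed unit ball that is sufficiently $C^\infty$-close to $q$ has at most $\mu-2$ zeros. In particular, $V(q)$ is not a limit of real points.*

*Proof.* Suppose that $F^\nu\to q$ and that each $F^\nu$ has at least $\mu-1$ zeros. These zeros tend to the origin. We modify $F^\nu$ so that the Taylor polynomial $u_i^\nu$ of $F_i^\nu$ of degree less than $d_i$ lies in $W_i$.

Consider the map that sends $a\in\mathbb R^n$ to the class in $P_{<d_1}/W_1$ of the Taylor polynomial of $F_1^\nu(a+x)$. It converges in $C^1$ to the corresponding map for $q_1$, which is a linear isomorphism. So it has a zero $a_\nu$ with $a_\nu\to0$. Translate by $a_\nu$.

For $i\ge2$, fix a space of tuples $(h_1,\dots,h_{i-1})$ of polynomials that is mapped isomorphically onto $(q_1,\dots,q_{i-1})_{<d_i}$ by $h\mapsto\sum h_jq_j$. For large $\nu$, the Taylor polynomial of $\sum h_jF^\nu_j$ gives an isomorphism from this space to $P_{<d_i}/W_i$. Subtracting a suitable sum $\sum h_j^\nu F_j^\nu$ from $F_i^\nu$, with $h^\nu\to0$, therefore achieves $u_i^\nu\in W_i$. These operations preserve the number of zeros and the convergence to $q$ near the origin. In particular $u^\nu\to0$.

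Write $F_i^\nu=q_i+u_i^\nu+R_i^\nu$. The function $R_i^\nu$ vanishes to order at least $d_i$ at the origin and tends to zero in $C^\infty$. Thus
$$|R_1^\nu(x)|\le o(1)\,|x|^{d_1}.\tag{1}$$
If $u^\nu=0$ and $\nu$ is large, then (1) shows that the origin is the only zero. Hence $u^\nu\ne0$.

Choose $r_\nu>0$ with $\|r_\nu^{-1}\cdot u^\nu\|=1$. Then $r_\nu\to0$, and we may assume that $r_\nu^{-1}\cdot u^\nu\to u\neq0$. By Taylor's formula, the maps
$$G_i^\nu(x)=r_\nu^{-d_i}F_i^\nu(r_\nu x)$$
converge to $q+u$ with all derivatives on compact sets. Their zeros are uniformly bounded, by (1) and the positivity of $q_1$.

By Lemma 2.1, $V(q+u)$ contains a subscheme of length $\mu-1$ with real support. This is impossible, because $V(q+u)$ has length $\mu$ and contains a conjugate pair of nonreal points.

Finally, suppose that sets of $\mu$ real points converged to $V(q)$. By flatness, each $q_i$ would be a limit of polynomials of bounded degree vanishing on these sets, contrary to what we have just proved. ∎

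### 3.2 Branches at infinity

Assume now that $q_1,\dots,q_{n-1}$ meet transversally in a finite set $\Gamma\subset\mathbb P^{n-1}(\mathbb C)$. Choose a linear form $\lambda$ that vanishes at no point of $\Gamma$, and represent each $p\in\Gamma$ by the vector with $\lambda(p)=1$.

Consider a sequence of systems
$$f^\nu=(q_1,\dots,q_{n-1},q_n^\nu)+u^\nu\qquad(\nu\ge1),$$
where $u^\nu\in W$ and $q_n^\nu$ is a real form of degree $d_n$ that vanishes at no point of $\Gamma$. Assume that $u^\nu\to u^0$ and $q_n^\nu\to q_n^0$, and call the limit system $f^0$. We allow $q_n^0=0$. For $\nu\ge0$ define the curve
$$C_\nu=\{f_1^\nu=\dots=f_{n-1}^\nu=0\}\subset\mathbb C^n.$$

The map $\lambda\colon C_\nu\to\mathbb C$ is finite and flat of degree $|\Gamma|$. By the implicit function theorem at infinity, there is a $\rho$ independent of $\nu$ such that $C_\nu\cap\{|\lambda|\ge\rho\}$ is a disjoint union of *branches*, one for each $p\in\Gamma$. In the coordinate $w=1/\lambda$, the branch of $p$ has the parametrization
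$$\gamma_{p,\nu}(w)=\frac{p+O(w)}{w}.$$
The numerator is holomorphic on $|w|\le1/\rho$ and converges uniformly as $\nu\to\infty$.

The curve $C_0$ is reduced. Each of its irreducible components contains at least one branch, and the number of branches it contains is its degree.

**Lemma 3.2.** *Suppose that all complex zeros of $f^\nu$ are real, for every $\nu\ge1$.*

1. *If $q_n^0(p)=0$, then $f_n^0$ vanishes identically on the branch of $p$ in $C_0$.*
2. *If the branches of $p$ and $p'$ lie on the same irreducible component of $C_0$, then $q_n^\nu(p')/q_n^\nu(p)$ is bounded.*

*Proof.* As $q_1$ is positive definite, the real zeros of the polynomials $f_1^\nu$ are uniformly bounded. Enlarge $\rho$ so that no branch contains a zero of $f^\nu$ for $\nu\ge1$. The functions
$$h_{p,\nu}(w)=w^{d_n}f_n^\nu(\gamma_{p,\nu}(w))$$
are holomorphic on the disc $|w|\le1/\rho$, and $h_{p,\nu}(0)=q_n^\nu(p)$. For $\nu\ge1$ they have no zeros. They converge uniformly to $h_{p,0}$, so (1) follows from Hurwitz's theorem.

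For (2), suppose that the ratio tends to infinity along a subsequence, and put $\varphi_\nu=f_n^\nu/q_n^\nu(p)$. The characteristic polynomial of $\varphi_\nu$ over $\mathbb C[\lambda]$ is a nonzero polynomial $H_\nu(\lambda,T)$ of bounded degree with $H_\nu(\lambda,\varphi_\nu)=0$ on $C_\nu$. After multiplying by constants and passing to a further subsequence, we may assume that $H_\nu\to H\ne0$.

Let $E\subset\mathbb C$ be the finite set consisting of the zeros of the leading coefficient of $H$ as a polynomial in $T$, together with the points over which $C_0$ has fewer than $|\Gamma|$ points. Enlarge $\rho$ so that $E$ lies in the disc $|\lambda|<\rho$.

An irreducible curve remains connected when finitely many points are removed. So there is a loop in $\mathbb C\setminus E$, based at $\rho$, with a lift to $C_0$ that joins the branch of $p$ to the branch of $p'$. Let $L$ be the union of this loop and the circle $|\lambda|=\rho$. Since $C_0$ is unramified over the compact set $L$, the lift persists in $C_\nu$ for large $\nu$. Let $L_\nu\subset C_\nu$ be the union of the lift and the boundary circles of the two branches. It is connected and lies over $L$.

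Choose $M>\rho^{d_n}$ so large that $H$ has no zero on $L\times\{|T|=M\}$. The same then holds for $H_\nu$ when $\nu$ is large. Consequently $|\varphi_\nu|$ never equals $M$ on $L_\nu$.

The function $h_{p,\nu}/q_n^\nu(p)$ has no zeros and equals $1$ at the center of the disc. By the minimum modulus principle, $|\varphi_\nu|\le\rho^{d_n}<M$ somewhere on the boundary circle of the branch of $p$. Therefore $|\varphi_\nu|<M$ on all of $L_\nu$. The maximum modulus principle on the branch of $p'$ now gives
$$|q_n^\nu(p')/q_n^\nu(p)|\le M\rho^{-d_n},$$
a contradiction. ∎

## 4 Proof of the main theorem

In this section $n=3$ and
$$q_1=x^4+y^4+z^4.$$
The plane curve $D=\{q_1=0\}$ is smooth. The space $W_1$ has dimension $20-3=17$.

### 4.1 Quartic surfaces with reducible plane sections

Let $f$ be a complex polynomial with leading form $q_1$. We say that a nonzero linear form $\ell$ *splits* $f$ if the restriction of $f$ to the plane $\ell=c$ is reducible for some $c\in\mathbb C$.

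**Lemma 4.1.** *If $u\in W_1\otimes\mathbb C$ is nonzero, then a general linear form does not split $q_1+u$.*

*Proof.* Let $S\subset\mathbb P^3$ be the closure of the surface $q_1+u=0$. Its section at infinity is the smooth curve $D$. Hence $S$ is irreducible, and its singular points are finite in number and lie in $\mathbb C^3$.

The surface $S$ is not a cone. Otherwise $q_1+u$ would be the translate of $q_1$ by some vector $a$. The cubic part of $u$ would then be $-\partial_aq_1$, and the definition of $W_1$ would give $a=0$ and $u=0$.

A reducible plane quartic contains a line or a smooth conic. We sort such curves on $S$ into three classes.

*Curves in the smooth locus.* By adjunction, their normal bundles have degree $-2$. They are therefore isolated points of the Hilbert scheme of lines or conics on $S$, and there are finitely many of them.

*Lines through a singular point.* There are finitely many of these, because $S$ is not a cone.

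A general $\ell$ is nonconstant on every curve in these two classes.

*Conics through a singular point $o$.* If $\ell$ is constant on such a conic, the conic lies in the plane $\ell=\ell(o)$. For general $\ell$ this is a general plane through $o$. Projection from $o$ maps $S$ dominantly to $\mathbb P^2$, because $S$ is not a cone. By Bertini's theorem [Jo, Théorème 6.3], the section of $S$ by this plane is irreducible. It is also reduced, since it has four distinct points at infinity. So it contains no conic. ∎

**Lemma 4.2.** *There are real linear forms $\ell_1,\dots,\ell_{17}$ such that the lines $\ell_j=0$ meet $D$ in $68$ distinct points, and no polynomial $q_1+u$ with $0\ne u\in W_1\otimes\mathbb C$ is split by all of them.*

*Proof.* Let $T(\ell)\subset W_1\otimes\mathbb C$ be the set of those $u$ for which $\ell$ splits $q_1+u$. It is constructible and invariant under scaling.

We claim that it is closed. Let $u_\nu\to u$, with the section of $q_1+u_\nu=0$ by $\ell=c_\nu$ reducible. Recall that reducible plane quartics form a closed set. If $c_\nu\to\infty$ along a subsequence, then after scaling by $c_\nu^{-1}$ these sections converge to $\{q_1=0,\ \ell=1\}$. That curve is an affine part of $D$, so it is irreducible, a contradiction. Thus $c_\nu$ is bounded, and $u\in T(\ell)$. Being constructible, $T(\ell)$ is also Zariski closed.

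We now choose the forms one at a time, so that
$$\dim\bigl(T(\ell_1)\cap\dots\cap T(\ell_j)\bigr)\le17-j.$$
Given $\ell_1,\dots,\ell_j$, pick a nonzero point $u$ on each positive-dimensional irreducible component of this intersection. Real linear forms are Zariski dense. By Lemma 4.1, there is a real $\ell_{j+1}$ that splits none of the chosen polynomials $q_1+u$ and whose line meets $D$ in four new points.

After $17$ steps the intersection is finite and invariant under scaling, so it is $\{0\}$. ∎

### 4.2 The three forms

Fix forms as in Lemma 4.2 and put
$$q_2=\ell_1\ell_2\cdots\ell_{17}.$$
Then $(q_1,q_2)$ is the homogeneous ideal of a reduced set $\Gamma$ of $68$ points, which form $34$ conjugate pairs.

On the real plane $\ell_j=0$, the form $q_1$ is a product of two coprime positive definite quadratic forms. Extend these to real ternary quadratic forms $g_j$ and $g_j'$. For $t>0$ define
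$$q_{3,t}=\sum_{j=1}^{17}\bigl(t^{2j-1}g_j+t^{2j}g_j'\bigr)\prod_{i\ne j}\ell_i .$$
This form has degree $18$.

A point $p\in\Gamma$ lies on exactly one line $\ell_j=0$, and exactly one of $g_j,g_j'$ vanishes at it. Hence
$$q_{3,t}(p)=c_p\,t^{e(p)},\qquad c_p\ne0,\quad 1\le e(p)\le34,\tag{2}$$
and $e(p)=e(p')$ only if $p'\in\{p,\bar p\}$. In particular $q_1,q_2,q_{3,t}$ is a regular sequence.

**Proposition 4.3.** *For all sufficiently small $t>0$ and all nonzero $u\in W$, the system $(q_1,q_2,q_{3,t})+u$ has a nonreal zero.*

*Proof.* Suppose otherwise. Then there are $t_\nu\to0$ and nonzero $u^\nu\in W$ such that all zeros of $f^\nu=(q_1,q_2,q_{3,t_\nu})+u^\nu$ are real. After scaling and passing to a subsequence, we may assume that $u^\nu\to u^0$ with $\|u^0\|=1$. We are in the situation of Lemma 3.2, with $q_3^0=0$. We show that each component of $u^0$ is zero.

*The first component.* Suppose that the branches of $p$ and $p'$ lie on the same irreducible component of $C_0$. By Lemma 3.2(2) and formula (2), both $t_\nu^{e(p)-e(p')}$ and its inverse are bounded. Thus $p'\in\{p,\bar p\}$.

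So every irreducible component $Y$ of $C_0$ has degree at most two, and its points at infinity lie on a single line $\ell_j=0$. The function $\ell_j$ is then bounded on the branches of $Y$, hence constant on $Y$. Since $Y$ lies on the surface $f_1^0=0$, the form $\ell_j$ splits $f_1^0=q_1+u_1^0$. Every index $j$ occurs for some $Y$. By Lemma 4.2, $u_1^0=0$.

*The second component.* Now $C_0$ lies on the cone $q_1=0$. For $c\ne0$, the section of this cone by the plane $\ell_j=c$ is an irreducible quartic, so it cannot contain $Y$. Hence $Y$ lies in the plane $\ell_j=0$ and is a line through the origin. It follows that $C_0$ is the cone over $\Gamma$.

The polynomial $u_2^0=f_2^0-q_2$ vanishes on this cone, so it lies in $(q_1,q_2)$. Its degree is less than $17$, so it lies in $(q_1)$. By the choice of $W_2$, $u_2^0=0$.

*The third component.* By Lemma 3.2(1), $f_3^0=u_3^0$ vanishes on every branch of $C_0$. Therefore it lies in $(q_1,q_2)$, and $u_3^0=0$ by the choice of $W_3$.

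This contradicts $\|u^0\|=1$. ∎

*Proof of Theorem 1.1.* Take $q_3=q_{3,t}$ with $t$ as in Proposition 4.3, and apply Lemma 3.1 with $\mu=4\cdot17\cdot18=1224$. ∎

*Proof of Corollary 1.2.* (1) The case $n=1$ is clear, and the case $n=2$ is Proposition 2.2. For $n=3$, the complete intersection $V(q)$ is smoothable, and it is not a limit of real points by Lemma 3.1.

For $n>3$, place $V(q)$ in a coordinate subspace $\mathbb A^3\subset\mathbb A^n$. Projection to $\mathbb A^3$ is a closed embedding on all nearby schemes. An approximation by real points in $\mathbb A^n$ would therefore project to one in $\mathbb A^3$.

(2) Take a stable unfolding $(x,s)\mapsto(F_s(x),s)$ of $q=F_0$. It has corank three, and its local algebra is $P/(q)$, of length $1224$. Its real fibers near the origin are zero sets of small perturbations of $q$, so they have at most $1222$ points. ∎

## 5 Examples from the octonions

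In this section we prove Theorem 1.3. Let $\mathbb O$ be the real division algebra of octonions, and consider the ten quadratic forms
$$Q(a,b)=(|a|^2,\ |b|^2,\ a\bar b),\qquad (a,b)\in\mathbb O^2=\mathbb R^{16}.$$
Their span contains the positive definite form $|a|^2+|b|^2$.

The map $Q$ is the equivariant quadratic map from a half-spin representation of $\operatorname{Spin}(9,1)$ to the vector representation, see [Ba]. Over $\mathbb C$, these forms therefore generate the ideal $\mathcal J$ of the spinor tenfold $X\subset\mathbb P^{15}$. This variety is smooth and arithmetically Gorenstein, with $h$-vector $(1,5,5,1)$, see [Mu, RS].

For $n\in\{5,6\}$, let $\psi\colon\mathbb R^n\to\mathbb R^{16}$ be a general linear map. Let $I\subset P$ be the ideal generated by the components of $Q\circ\psi$. It is Gorenstein of height five, with the same $h$-vector as $X$.

### 5.1 Deformations by terms of lower degree

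The tangent space dimension $60$ used below is known for general Gorenstein algebras with Hilbert function $(1,5,5,1)$, see [Je]. Their relation to $X$ is due to Ranestad and Schreyer [RS]. We give a direct derivation.

**Lemma 5.1.** *Let $K\subset P$ be an ideal with $\operatorname{lead}(K)=I$. Then $K$ is generated by the components of $Q(\psi(x)+s)$ for some $s\in\mathbb R^{16}$.*

*Proof.* We first check that $\mathcal J/\mathcal J^2$ is a maximal Cohen–Macaulay module over the coordinate ring of $X$.

The polynomial ring on $\mathbb C^{16}$ is the multiplicity-free sum of the $\operatorname{Spin}(10)$-modules $V(i\omega_1+j\omega_5)$ with $i,j\ge0$, placed in degree $2i+j$, see [HU]. The ideal $\mathcal J$ is the sum of the terms with $i\ge1$, and $\mathcal J^2$ contains the terms with $i\ge2$. The twisted conormal bundle $N^*(2)$ of $X$ is the irreducible homogeneous bundle of rank five with sections $V(\omega_1)$. By the Borel–Weil theorem it follows that
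$$\mathcal J/\mathcal J^2=\bigoplus_jH^0(N^*(2+j)).$$

Adding half the sum of the positive roots to $\omega_1+j\omega_5$ gives
$$(5,3,2,1,0)+\tfrac j2(1,1,1,1,1).$$
This weight is dominant and regular for $j\ge0$, singular for $-8\le j\le-1$, and of index ten for $j\le-9$. By Bott's theorem [Bo], no twist of $N^*$ has intermediate cohomology. This proves the claim.

Let $n=5$ and $A=P/I$. The module $I/I^2$ is the reduction of $\mathcal J/\mathcal J^2$ by a linear system of parameters, so it has length $5\cdot12=60$. Its pieces of degrees two and three have dimensions $10$ and $34$. Gorenstein duality gives $\operatorname{Hom}(I,A)_j\cong(I/I^2)_{3-j}^*$. Hence
$$\dim\operatorname{Hom}(I,A)_{<0}=60-10-34=16.$$

For $s\in\mathbb R^{16}$, the equations $Q(\psi(x)+\tau s)$ define a flat family over $\mathbb R[\tau]$, because the cone over $X$ is Cohen–Macaulay. Its tangent vector is the element $dQ_s\circ\psi$ of $\operatorname{Hom}(I,P/I)_{-1}$.

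If $s\ne0$, then $dQ_s$ has rank at least eight, as the component $a\bar b$ shows. So the maps $\psi$ for which $dQ_s\circ\psi=0$ for some real $s\ne0$ form a set of codimension at least $8n-15>0$. For general $\psi$ we thus obtain $16$ independent tangent vectors. For $n=5$ this proves
$$\operatorname{Hom}(I,P/I)_{-1}\cong\mathbb R^{16},\qquad \operatorname{Hom}(I,P/I)_{\le-2}=0.\tag{3}$$

For $n=6$, the quotient of $\operatorname{Hom}(I,P/I)$ by a general linear form embeds in the corresponding module for five variables. So there are no nonzero elements of degree at most $-2$, and the piece of degree $-1$ has dimension at most $16$. Thus (3) holds for $n=6$ too.

Now homogenize $K$ to a graded flat deformation of $I$ over $\mathbb R[\tau]$. Its generators have the form $Q\circ\psi+\tau L+\tau^2c$, with $L$ linear and $c$ constant. By (3), $L=dQ_s\circ\psi$ for some real $s$. This deformation therefore agrees with $Q(\psi+\tau s)$ modulo $\tau^2$. The difference of their constant terms is an element of $\operatorname{Hom}(I,P/I)_{-2}=0$. Setting $\tau=1$ finishes the proof. ∎

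### 5.2 Proof of Theorem 1.3

*Proof of (1).* Let $n=5$ and $Z=V(I)$. This is a Gorenstein scheme of length $12$. It is smoothable, because a general translate of $\psi(\mathbb C^5)$ meets the cone over $X$ transversally.

Suppose that real schemes $Z_\nu\to Z$ each have a real point and at least one other point. After small translations, we may assume that each $Z_\nu$ contains the origin.

Choose a monomial basis $B$ of $P/I$ that is closed under division. The ideals near $I$ are generated by relations
$$m=\sum_{b\in B}c_{m,b}\,b,$$
where $m$ runs over the monomials of $x_1B\cup\dots\cup x_5B$ that are not in $B$. Dilating a scheme by $r$ multiplies $c_{m,b}$ by $r^{\deg m-\deg b}$.

The coordinates of $Z_\nu$ with $\deg b<\deg m$ tend to zero. They are not all zero, since otherwise multiplication by each $x_i$ would be nilpotent and $Z_\nu$ would be supported at the origin.

Dilate $Z_\nu$ so that the vector of these coordinates has norm one. The dilation factors tend to infinity. Hence the coordinates with $\deg b>\deg m$ tend to zero, while those with $\deg b=\deg m$ tend to the coordinates of $I$. A subsequence converges to an ideal $K\ne I$ with $\operatorname{lead}(K)=I$ and $0\in V(K)$.

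By Lemma 5.1, $K$ is generated by $Q(\psi+s)$ with $s$ real. Evaluating at the origin gives $Q(s)=0$, so $s=0$ and $K=I$, a contradiction. ∎

*Proof of (2).* Let $n=6$. Then $I$ is the ideal of a reduced set $\Gamma'$ of $12$ points in $\mathbb P^5$.

Choose general real forms $Q_1,\dots,Q_5$ in the span of the components of $Q$, with $Q_1$ close to $|a|^2+|b|^2$. Put $q_i=Q_i\circ\psi$. Then $q_1$ is positive definite. Since $I$ is generated by its quadrics, Bertini's theorem shows that $\mathfrak c=(q_1,\dots,q_5)$ defines a reduced set $\Gamma=\Gamma'\sqcup\Gamma''$ of $32$ points.

The Artinian reductions of the Gorenstein rings $P/\mathfrak c$ and $P/I$ have socle degrees five and three. By linkage [PS], $(\mathfrak c:I)/\mathfrak c\cong(P/I)(-2)$. So there is a real quadratic form $q_6$ with
$$I(\Gamma'')=\mathfrak c+(q_6),\qquad \mathfrak c:q_6=I.\tag{4}$$

Choose a real quadratic form $h$ that vanishes at no point of $\Gamma''$. For small $t>0$, the form $q_6+th$ vanishes at no point of $\Gamma$. We show that $(q_1,\dots,q_5,q_6+th)$ satisfies the hypothesis of Lemma 3.1 for small $t$. Here $W_1=\mathbb R$, and $W_i=P_{\le1}$ for $i\ge2$.

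If this fails, then as in Proposition 4.3 we obtain systems with only real zeros that converge to
$$f^0=(q_1,\dots,q_6)+u^0,\qquad u^0\ne0.$$
Their zeros are bounded, so $f^0$ has a real zero $x_0$. By Lemma 3.2(1), $f_6^0$ vanishes on the branch of every point of $\Gamma''$. The leading form of each element of the ideal $(f^0)$ therefore vanishes on $\Gamma''$. By (4),
$$\operatorname{lead}((f^0))=(q_1,\dots,q_6).\tag{5}$$

Put $K=(f_1^0,\dots,f_5^0):f_6^0$. Taking leading forms gives $\operatorname{lead}(K)\subset\mathfrak c:q_6=I$.

Conversely, let $g\in I$ be homogeneous, and write $gq_6=\sum_{i\le5}a_iq_i$ with $a_i$ homogeneous of degree $\deg g$. The polynomial $gf_6^0-\sum_{i\le5}a_if_i^0$ lies in $(f^0)$ and has degree less than $\deg g+2$. By (5) it equals $\sum_{i\le6}b_if_i^0$ with $\deg b_i<\deg g$. Hence $g-b_6\in K$. We conclude that $\operatorname{lead}(K)=I$.

An element of $K$ of degree at most two is determined by its quadratic part. Lemma 5.1 therefore gives $f_i^0=Q_i(\psi+s)$ for $i\le5$ and some real $s$. Since $f_1^0(x_0)=0$ and $Q_1$ is positive definite, $s=-\psi(x_0)$. Thus $f_i^0(x)=q_i(x-x_0)$ for $i\le5$.

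The polynomial $f_1^0$ has no linear part, so $x_0=0$ and $u_1^0=\dots=u_5^0=0$. The curve $C_0$ is now the cone over $\Gamma$, and $u_6^0$ vanishes on the cone over $\Gamma''$. By (4), $u_6^0=0$. This contradicts $u^0\ne0$. ∎

**Remark 5.2.** The conclusion of Theorem 1.1 is an open condition, so it holds for a nonempty open set of triples of forms of degrees $4,17,18$. We do not claim that these degrees are the smallest possible, and we have not determined the exact real multiplicity of the example.
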